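# Splitting Rates of Arbitrarily Polarized Massive Open Strings on a D-Brane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the splitting rate, at large level $l$, of every NS open superstring state on the leading Regge trajectory of a $k$-brane with $2\le k\le 8$. Earlier work covered only purely parallel and purely transverse polarizations. The general rate is the average of a single function against a probability measure fixed by the polarization, and we find this function with a relative error that vanishes uniformly. The two known rates turn out to bound all the others. A transverse spin of order $\ln l$ already lowers the parallel rate by a finite factor. The unpolarized rate falls fastest on the 5-brane, like $l^{-5/4}$. For parallel polarization we also obtain all logarithmic corrections.

## 1 Introduction

An excited D-brane shares energy among its open strings by splitting and joining them. Balasubramanian and Klebanov [1] studied splitting on the leading Regge trajectory of a $k$-brane, using the amplitude of [2] and the methods of [3]. For states polarized transverse to the brane they found an exact rate proportional to $l^{1-k/2}$. For states polarized along it they estimated $\sqrt l\,(\ln l)^{(k-9)/2}$, by keeping one corner of moduli space and continuing in $l$.

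Related work has treated macroscopic straight strings [4], including strings that lie on a brane or cross it [5]. In [5] the transverse spread of the string enters as an undetermined volume. There are also semiclassical rules for breaking and radiation [6], exact contour representations of one-loop amplitudes [7], and closed string self-energies at low levels [8] and at large spin [9]. To our knowledge, [1] remains the most complete result for the leading trajectory on a brane. Its two families make up a vanishing fraction of the polarizations, and their rates differ by powers of $l$.

Here we treat all polarizations $\xi$. The rate takes the form
$$W(\xi)=\int_0^1 d\mu_\xi(\epsilon)\,f_l(\epsilon)+O(e^{-\kappa l}),\tag{1}$$
where $\mu_\xi$ is an explicit probability measure and $f_l$ does not depend on $\xi$. The variable $\epsilon$ measures how far the string points out of the brane. For $k\ge3$ the function $f_l$ has three regimes, according to whether $\epsilon\sqrt l$ is small, of order one, or large. Our main result is Eq. (1) together with the asymptotic form of $f_l$ in Eqs. (27) and (28).

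Section 2 derives the amplitude for general polarization. Section 3 constructs a contour on which the whole moduli integral can be bounded, so that no continuation in $l$ is needed. Section 4 extracts the rates, and Section 5 discusses them.

Throughout, $C$ and $\kappa$ are positive constants depending only on $k$. We write $A\sim B$ if $A/B\to1$, and $A\asymp B$ if $A/B$ lies between two such constants.

## 2 Loop Amplitude for General Polarization

We set $\alpha'=1/2$, take $l\ge2$, and abbreviate
$$n=l-1,\qquad d=9-k,\qquad \eta=(k-1)/2 .$$
In the rest frame, a leading trajectory state at level $l$ is a symmetric traceless tensor of rank $l+1$. We regard it as a harmonic polynomial $\xi(\mathbf x)$, with $\mathbf x=(\mathbf x_N,\mathbf x_D)\in\mathbb R^k\oplus\mathbb R^d$.

As in [1], we compute the planar annulus. It gives the full lowest-order splitting rate when the Chan-Paton factor is traceless. Let $T$ be the world-sheet time around the loop, and $\nu T$ the time between the vertex operators. The bosonic correlators are [1]
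$$\Psi=T\phi,\quad \phi=\frac{\theta_1(\nu|\tau)}{\theta_1'(0|\tau)},\quad \tau=\frac{2\pi i}{T},\quad \Omega_N=-\frac{\partial_\nu^2\ln\phi}{T^2},\quad \Omega_D=\Omega_N-\frac1T .\tag{2}$$
The exponentials in the vertex operators contribute $\Psi^{2l}$. The functions $\Omega_N$ and $\Omega_D$ are the $\partial X\partial X$ propagators along and normal to the brane. We define
$$F_{N,D}=\Psi^2\Omega_{N,D},\qquad E=F_N-F_D=\Psi^2/T,\qquad u=E/F_D .$$

The sum over spin structures retains only the product of the $\partial\psi\,\psi$ terms of the two vertex operators. It turns their correlator, times the oscillator partition function, into a constant [2]. Fermion correlators are the same in Neumann and Dirichlet directions [1], so this holds for every $\xi$. What remains is the correlator of $\xi_{ij}(\partial X)$ with its conjugate, summed over $i,j$. Here $\xi_{ij}=\partial_i\partial_j\xi$ is harmonic of degree $n$.

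For mixed polarizations, contractions within one vertex operator no longer vanish, because their Neumann and Dirichlet values differ by $1/T$. Tracelessness does allow us to shift both values by a common constant, and we use this freedom to make them $\Omega_N$ and $\Omega_D$. All contractions are then those of a single Gaussian vector $\mathbf x$.

The integrand is therefore $T^{-\eta}\Psi^2R_\xi(F_N,F_D)$, where $T^{-\eta}$ comes from the loop momentum and the measure. The function $R_\xi$ is the Gaussian average of $\sum_{ij}|\xi_{ij}(\mathbf x)|^2$, with variance $F_N$ along the brane and $F_D$ normal to it. It is a homogeneous polynomial of degree $n$, and $R_\xi(1,1)=1$ for a normalized state.

Give the sphere $S^8$ the probability density proportional to $\sum_{ij}|\xi_{ij}|^2$, and let $\mu_\xi$ be the distribution of $\epsilon=|\mathbf x_D|^2$. The radial Gaussian integral yields
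$$R_\xi=\int d\mu_\xi(\epsilon)\,K_\epsilon,\qquad K_\epsilon=\frac{F_N^{-k/2}F_D^{-d/2}}{\left(\frac{1-\epsilon}{F_N}+\frac{\epsilon}{F_D}\right)^{n+9/2}}=\frac{F_N^{\,n}(1+u)^{d/2}}{(1+\epsilon u)^{n+9/2}} .\tag{3}$$
By analytic continuation this holds whenever $F_N/F_D\notin(-\infty,0]$.

The rate is the imaginary part of the amplitude on a Minkowski world-sheet. Up to a positive factor independent of $l$ and $\xi$, it is
$$W(\xi)=\sqrt l\int_0^1d\nu\int\frac{dT}{2\pi i}\;T^{-\eta}\,\Psi^2R_\xi(F_N,F_D),\tag{4}$$
where $T$ runs up a vertical line in the right half plane. All constants below are computed in this normalization.

The channel with products at levels $p,q$ consists of terms $T^{-\eta-r}e^{-BT}$, where $B=l\nu(\nu-1)+p\nu+q(1-\nu)$. Such a term gives $(-B)^{\eta+r-1}/\Gamma(\eta+r)$ where $B<0$, and zero where $B>0$. Thus Eq. (4), read term by term, is the finite sum over open channels.

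The terms with $r=0$ make up $\Psi^2F_D^n$, the transverse integrand. As shown in [1], its only open channels are $(l-1,0)$ and $(0,l-1)$, each with coefficient one. They give
$$W_D=\frac{2\,\Gamma(\eta)}{\Gamma(k-1)}\;l^{1-k/2}.\tag{5}$$
The remainder $R_\xi-F_D^n$ is $O(1/T)$, so its $T$ integral converges absolutely for $k\ge2$.

We will need a bound that holds for all $\xi$. If $0$, $F_N$ and $F_D$ lie in a disc of diameter $D$, then
$$|R_\xi(F_N,F_D)|\le C\,n^{9/2}D^n .\tag{6}$$
To prove it, scale to $D=1$. Let $M$ be the maximum of $|R_\xi(z_1-z_0,z_2-z_0)|$ over three points of the disc. It is attained with all three on the boundary circle. By Bernstein's inequality, moving $z_0$ through an angle of at most $1/2n$ leaves a value of at least $M/2$. We can therefore arrange $|z_{1,2}-z_0|\ge\kappa/n$.

The points $1/(z_{1,2}-z_0)$ lie on a line at unit distance from the origin. So the bracket in the first form of $K_\epsilon$ has modulus at least one, and $M/2\le(n/\kappa)^{9/2}$.

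## 3 The Integration Contour

The symmetry $\nu\to1-\nu$ lets us take $\nu\le1/2$. Write
$$\rho=\mathrm{Re}\,T,\qquad w=e^{-T},\qquad Q=e^{-4\pi^2/T},\qquad S=\sin^2\pi\nu .$$
Our contour is symmetric under complex conjugation. Its upper half has three consecutive pieces:

- The **arc** $4\pi^2/T=\lambda-i\pi$, with $\lambda$ decreasing from $\infty$ to $\pi$.
- The **ray** $T=\rho(1+i)$, with $2\pi\le\rho\le\pi/\nu$.
- The **line** $\rho=\pi/\nu$, continuing to $+i\infty$.

The arc lies on $\mathrm{Re}\,\tau=1/2$, which also appears in the contours of [7]. Two nondecreasing quantities measure progress along the contour:
$$m=\nu^2\rho,\qquad \Delta=\begin{cases}\nu^4e^{\pi-\lambda}&\text{on the arc,}\\ \nu^4(\rho/2\pi)^3&\text{elsewhere.}\end{cases}$$
We have $m\le\pi/2$ and $\Delta\le Cm$. Also $\Delta$ is bounded away from zero whenever $m$ is. We will establish three properties of the contour.

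**(i)** $|F_N|\le e^{-\kappa\Delta}$.

**(ii)** The points $0,F_N,F_D$ lie in a disc of diameter $e^{-\kappa\Delta}$.

**(iii)** For small $m$, we have $F_N=1+O(m)$, $E=O(m)$ and $|F_D|\le e^{-\kappa m}$.

### 3.1 The Arc

From Eq. (2), $F_N=\phi'^2-\phi\phi''$. This equals one at $\nu=0$ and has derivative $-\phi^2(\phi''/\phi)'$. The heat equation and the product formula for $\theta_1$ give
$$\partial_\nu F_N=32\pi^3\phi^2\sum_{j\ge1}\frac{jQ^j\sin2\pi j\nu}{(1-Q^j)^2},\qquad (\pi\phi)^2=S\prod_{j\ge1}(1+a_jS)^2,\tag{7}$$
where $a_j=4Q^j/(1-Q^j)^2$.

On the arc $-e^{-\pi}\le Q<0$. Hence $-0.16<a_1<0$, and $0.7S\le(\pi\phi)^2\le1.02S$. Since $|\sin2\pi j\nu|\le j\sin2\pi\nu$, the sum in Eq. (7) is $-|Q|\sin2\pi\nu$ times a number between $0.7$ and $1.2$. Integration gives
$$7.8\,|Q|S^2\le1-F_N\le19.6\,|Q|S^2<1 .$$
So $0<F_N<1$, and (i) holds. Property (iii) follows because $E=T\phi^2$ has $|\arg E|\le\pi/4$ and $|E|\asymp m$.

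The function $S(1+a_1S)^2$ increases on $[0,1]$, and $(1+a_1)^2\le e^{-8|Q|}$. Therefore
$$(\pi\phi)^2\le1.02\exp(-8e^{-\lambda})\le0.99\,\lambda/4 .$$
The last step is immediate for $\lambda\ge\pi+1$. On $[\pi,\pi+1]$, use $e^{-\lambda}\ge e^{-\pi}(1+\pi-\lambda)$. The resulting majorant is convex, and it satisfies the inequality at both ends.

It follows that $\mathrm{Re}(1/E)\ge1/0.99$. So $0$, $E$ and $F_N$ lie in the disc whose diameter is the interval $[0,\max(F_N,0.99)]$. Their triangle is congruent to that of $0,F_N,F_D$, which proves (ii).

### 3.2 The Ray and the Line

Here $|w|\le e^{-2\pi}$ and $|T|\ge2\sqrt2\pi$. Put
$$z=\nu T=x+iy,\qquad h=2\cosh z-2,\qquad v=h/z .$$
Then $m=\nu x$ and $|h|=2(\cosh x-\cos y)\le25.19$. The open string product formula is $\Psi^2=e^{-\nu z}h\,\Pi^2$, with $\Pi(h)=\prod_j\left[1-w^jh/(1-w^j)^2\right]$. It gives
$$e^{\nu z}E=\nu v\,\Pi^2,\qquad e^{\nu z}F_D=\Pi^2-h(h+2)\Pi\Pi'-h^2(h+4)\Pi^2(\ln\Pi)''.$$

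Let $\beta=1.0057|w|$. The Taylor series of $\Pi$ is majorized by $e^{\beta h}$, and that of $\Pi^2(\ln\Pi)''$ by $\beta^2e^{2\beta h}$. The terms linear in $h$ cancel in $F_D$, so
$$|e^{\nu z}F_D-1|\le\beta|h|^2e^{2\beta|h|}\left[1+\beta(|h|+6)\right]\le1.171\,|wh^2| .\tag{8}$$
Similarly $|\Pi^2-1|\le2.11|wh|\le0.1$, and hence
$$|e^{\nu z}F_N-1-\nu v|\le1.41\,|wh^2| .\tag{9}$$

Suppose that $|1+\nu v|^2\le1+2m+2m^2-\delta$. Concavity of the square root then gives
$$|1+\nu v|\le1+m+\frac{m^2-\delta}{2+2m}\le e^m-0.447\,m^3-\frac{\delta}{2+2m}.\tag{10}$$
The second step holds because $\frac16+\frac m{24}+\frac{m^2}{120}+\frac1{2+2m}$ decreases on $[0,\pi/2]$ and exceeds $0.447$ at $\pi/2$.

**The ray.** Here $z^2=2ix^2$, $x^2=m\rho$ and $x\le\pi$. The power series of $v$ and $|h|$ give
$$\mathrm{Re}\,v\le x-x^3/6,\qquad |h|^2\le4x^4(1+0.00645\,x^4).$$
In the first series the next term is negative and outweighs all later ones. The second series has positive coefficients, so it suffices to check $x=\pi$. Using $\rho^2e^{-\rho}\le4\pi^2e^{-2\pi}$, we find
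$$|wh^2|\le0.481\,m^2,\qquad|\nu v|^2\le3.26\,m^2,\tag{11}$$
and we may take $\delta=m^2\rho\,(\frac13-0.1274m)$. Eqs. (9) and (10) now give
$$e^m(1-|F_N|)\ge m^2\left[0.447m+\rho\,\frac{\frac13-0.1274m}{2+2m}-0.679\right].$$
At $\rho=2\pi$ the bracket is at least $0.447(1+m)+1.447/(1+m)-1.527\ge0.08$. Its slope in $\rho$ exceeds $0.025$. Since $m^2\rho\asymp\Delta$, this proves (i).

**The line.** Here $x=\pi$ and $|w|=e^{-\pi^2/m}$. The ratio $|w|/m^3$ increases with $m$, so $|wh^2|\le0.306\,m^3$. Eq. (11) holds again, because $|z|\ge\sqrt2\pi$. We claim that $\delta=0.02\,m$ is allowed. We have
$$\mathrm{Re}\,v=\frac{\pi(2\cosh\pi\cos y-2)+2y\sinh\pi\sin y}{\pi^2+y^2}.$$
For $y\le3\pi/2$ this is negative, and $3.26m^2\le1.98m+2m^2$ proves the claim.

For $y\ge3\pi/2$ it suffices that $|v|\le4.1$ and $\mathrm{Re}\,v\le3.11$. Using $|h|\le2\cosh\pi$ up to $y=5\pi/2$, we get $|v|\le4.1$ throughout and $|v|\le3.03$ for $y\ge7$. For $y\le7$ the numerator is at most $66.56+23.1\,y\max(y-2\pi,0)$. This is less than $3.11(\pi^2+y^2)$, where on $[2\pi,7]$ convexity reduces the check to the endpoints.

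Since $1.41\times0.306<0.447$, Eqs. (9) and (10) give $1-|F_N|\ge\kappa m$. This is (i).

**The remaining properties.** On both pieces, Eqs. (8) and (11) imply
$$e^{2m}\left(|F_D|^2+|E|^2\right)\le1+5.08m^2+0.32m^4\le e^{2m}-0.2m,$$
where we used $1.8m+\frac43m^3\ge3.09m^2$. Together with Eqs. (9) and (11), this gives (iii).

A non-acute triangle fits in the disc drawn on its longest side. For an acute triangle, the squared circumdiameter is at most half the sum of the squared sides. Our three points therefore fit in a disc with $D^2\le\max(|F_N|^2,\,|F_D|^2+|E|^2)$, which gives (ii).

### 3.3 The Local Rate

The contour must cross the real axis to the right of $T=0$. Let $T_*$ be its first point with $l\Delta=1$. If $\nu<8/l$ there is no such point, and we take the corner between the ray and the line. We discard everything before $T_*$ and join $T_*$ to $\bar T_*$. The crossing is made at constant $|Q|$ if $T_*$ is on the arc, and at constant $\rho$ otherwise. We extend $\Delta$ as a constant along it.

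On the crossing, $|\arg T|\le\pi/4$ and $m\to0$ uniformly as $l\to\infty$. The expansions above give $F_N=1+O(\Delta)$ and $\mathrm{Re}\,u\ge\kappa m-C\Delta$ there, with $l\Delta\le1$.

Fix a small constant $m_0$. Where $m>m_0$, property (ii), Eq. (6) and Cauchy's estimate on a slightly larger disc give $|R_\xi-F_D^n|\le C|E|e^{-\kappa l}$. Since $|E|\le C/|T|$, this region contributes $O(e^{-\kappa l})$ for every $\xi$. Where $m\le m_0$, Eq. (3) applies. This proves Eq. (1), with
$$f_l(\epsilon)=W_D+2\sqrt l\int_0^{1/2}d\nu\int_{m\le m_0}\frac{dT}{2\pi i}\,T^{-\eta}\Psi^2\,(K_\epsilon-F_D^n).\tag{12}$$

To bound $K_\epsilon$, we use the identity
$$\left|\frac{1-\epsilon}{F_N}+\frac\epsilon{F_D}\right|^2=\frac{1-\epsilon}{|F_N|^2}+\frac\epsilon{|F_D|^2}-\frac{\epsilon(1-\epsilon)|E|^2}{|F_NF_D|^2}.$$
By (i) and (iii), the right side is at least $1+\kappa(\Delta+\epsilon m)$ when $m_0$ is small. Including the crossing, we obtain
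$$|K_\epsilon|\le Ce^{-\kappa l(\Delta+\epsilon m)},\qquad|\Psi^2|\le C\min(|z|^2,1).\tag{13}$$
The term $F_D^n$ obeys the same bound with $\epsilon=1$. On the line $u=O(1/T)$, which gives the sharper estimate $|K_\epsilon-F_D^n|\le Cl\,|T|^{-1}e^{-\kappa l\nu}$.

Now put $s=l\nu$. For $8\le s\le l^{3/4}$ the crossing is at $\mathrm{Re}\,z=2\pi s^{-1/3}$. For larger $s$ it is at $\lambda_*=\pi+\ln(l\nu^4)$. Integrating these bounds over $T$, the contribution to Eq. (12) is at most $C$ times
$$\begin{cases}l^{1-k/2}\,s^{\eta-1}\,ds,& s\le8,\\[2pt] l^{1-k/2}\,s^{(2k-8)/3}\,e^{-\kappa\epsilon s^{2/3}}\,ds,&8\le s\le l^{3/4},\\[2pt] \sqrt l\;\nu^2\lambda_*^{-d/2}\,e^{-\kappa l\epsilon\nu^2/\lambda_*}\,d\nu,&\nu\ge l^{-1/4}.\end{cases}\tag{14}$$
The line contributes $O(l^{1-k/2})$ in total, and so does $F_D^n$ on the rest of the contour. Eqs. (13) and (14) supply the dominating functions for all the limits that follow.

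## 4 Splitting Rates

We let $\epsilon$ depend on $l$ in any way, and put $\sigma=\epsilon\sqrt l$. We assume $k\ge3$ unless stated otherwise.

### 4.1 Polarizations Away from the Brane

Suppose first that $\epsilon\to\epsilon_0>0$, and let $c=1-\epsilon_0$. This case also covers $k=2$. At fixed $s$ the contour in $z$ is fixed, and Eqs. (8) and (9) give $K_\epsilon\to e^{-s(z-ch/z)}$. Dominated convergence yields
$$\frac{f_l-W_D}{2\,l^{1-k/2}}\to\int_0^\infty ds\,s^{\eta-1}\int\frac{dz}{2\pi i}\,z^{-\eta}h\left[e^{-s(z-ch/z)}-e^{-sz}\right].\tag{15}$$

Move the contour to $\mathrm{Re}\,z=x_0$, with $x_0$ small. At $z=iy$ the function $h/z$ is imaginary and has derivative $1-|e^{iy}-1-iy|^2/y^2\le1$. Hence $\mathrm{Re}(h/z)\le x_0+O(x_0^2)$ on the new contour. Also $|h/z^2|\le1+O(x_0^2)$ there. We may therefore do the $s$ integral first and expand in $c$. The result is $f_l\sim W_D\,g_k(\epsilon)$, where
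$$g_k(\epsilon)=1+\Gamma(k-1)\sum_{r\ge1}\frac{\Gamma(\eta+r)}{\Gamma(\eta)\,r!}\,M_r\,(1-\epsilon)^r,\qquad M_r=\int\frac{dz}{2\pi i}\left(\frac h{z^2}\right)^{r+1}z^{3-k}.\tag{16}$$

Let $p_r(t)$ be the density of a sum of $2r+2$ independent variables, each uniform on $[-\frac12,\frac12]$. Its Laplace transform is $(h/z^2)^{r+1}$. Therefore
$$M_r=\begin{cases}-p_r'(0)=0,&k=2,\\ p_r(0),&k=3,\\ \int_0^\infty dt\,p_r(t)\,t^{k-4}/(k-4)!\,,&k\ge4.\end{cases}\tag{17}$$
So $g_k\ge1$, and $g_k$ is nonincreasing in $\epsilon$. For example,
$$g_2=1,\quad g_3=\frac1\pi\int_{-\infty}^\infty\frac{\sin^2t\;dt}{t^2-(1-\epsilon)\sin^2t},\quad g_4=\epsilon^{-3/2},\quad g_6=\frac{5-3\epsilon}{2\,\epsilon^{7/2}} .\tag{18}$$

Next let $\epsilon\to0$ with $\sigma\to\infty$. Rescale $s=\epsilon^{-3/2}s'$ and $z=\sqrt\epsilon\,z'$. Then $T=\sigma^2z'/s'$ is large, and $K_\epsilon\to e^{-s'(z'-z'^3/12)}$. The second line of Eq. (14) gives an integrable bound in $s'$, and the other two lines are negligible. Thus $f_l\sim C_k\,l^{1-k/2}\epsilon^{5/2-k}$, with
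$$C_k=2\Gamma(\eta)\int_{\mathrm{Re}\,z=1}\frac{dz}{2\pi i}\,\frac{z^{3-k}}{(1-z^2/12)^\eta}=12^{2-k/2}\,\frac{\Gamma(k-\frac52)}{\Gamma(\frac k2-1)} .\tag{19}$$
Since $\epsilon$ may tend to zero arbitrarily slowly, this is also the behavior of $W_Dg_k$ at small $\epsilon$. The closed forms for $k=3,4,6$ in Eq. (18) confirm it. Hence $f_l\sim W_D\,g_k(\epsilon)$ whenever $\sigma\to\infty$.

### 4.2 Nearly Parallel Polarizations

Now let $\sigma\to0$. Define
$$\Lambda=\ln\left[2+\frac{l}{(1+l\epsilon)^2}\right],\qquad\nu_0^2=\frac{\Lambda}{\Lambda+l\epsilon},\tag{20}$$
so that $\Lambda\to\infty$. Put $\nu=\nu_0\chi$. Then $\lambda_*=\Lambda+4\ln\chi+O(\ln\Lambda)$ and $l\epsilon\nu^2/\Lambda=\chi^2-\nu^2$. The last line of Eq. (14) is therefore bounded by
$$C\sqrt l\,\nu_0^3\Lambda^{-d/2}\;\chi^2(1+|\ln\chi|)^{d/2}\,e^{-\kappa\chi^2/(1+|\ln\chi|)}\,d\chi .$$
The other two lines give $O(l^{-1/4})$. This is negligible in comparison, because $l\nu_0^4\ge e^\Lambda-2$.

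At fixed $\chi$ we use the variable $t=16\,lS^2Q$, as in the small $Q$ analysis of [1, 3]. Our contour becomes a Hankel contour in $t$. By Eq. (7),
$$F_N=1+16\,QS^2\,[1+O(Q)],\qquad T^{-\eta}\Psi^2dT=4(2\pi)^{5-k}\,S\,[1+O(Q)]\left(\ln\frac{16lS^2}{t}\right)^{-d/2}\frac{dt}t.\tag{21}$$
Thus $F_N^n\to e^t$, the logarithm is asymptotic to $\Lambda$, and $n\epsilon u=4l\epsilon S/\Lambda+o(1)$. The Hankel integral of $e^t/(2\pi it)$ is one. We find $f_l\sim f^\parallel_l$, where
$$\begin{aligned}f_l^\parallel(\epsilon)&=4(2\pi)^{5-k}\frac{\sqrt l}{\Lambda^{d/2}}\int_0^1d\nu\,S\,e^{-4l\epsilon S/\Lambda}\\&=2(2\pi)^{5-k}\frac{\sqrt l}{\Lambda^{d/2}}\;{}_1F_1\!\left(\tfrac32;2;-\frac{4l\epsilon}\Lambda\right).\end{aligned}\tag{22}$$

For an exactly parallel state we can go further, for all $k\ge2$. Here $R_\xi=F_N^n$, which obeys Eq. (13) with $\epsilon=0$. Restricting to $\nu>l^{-1/8}$ and $l\Delta<\ln^2l$, and dropping the $O(Q)$ terms in Eq. (21), changes the rate by a relative amount that is a negative power of $l$. We expand the remaining logarithm about $\ln l$ and integrate over $t$ and $\nu$. This gives the full asymptotic series
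$$W_N\simeq2(2\pi)^{5-k}\sqrt l\;\Phi\!\left(\frac{\partial}{\partial\ln l}\right)(\ln l)^{-d/2},\qquad\Phi(a)=\frac{16^a\,\Gamma(\frac32+2a)}{\Gamma(\frac32)\Gamma(2+2a)\Gamma(1+a)},\tag{23}$$
in which $\Phi$ stands for its Taylor series. The leading term establishes the scaling estimated in [1]. The first correction replaces $\ln l$ by $\ln l+2+\gamma_E$, where $\gamma_E$ is Euler's constant.

### 4.3 The Crossover

Let $\sigma$ tend to a positive constant, and put $\nu=l^{-1/4}\chi$. At fixed $\chi$ the contour in $T$ is fixed, and the line recedes to infinity. Eq. (7) gives $F_N=1+\nu^4U(T)+O(\nu^6)$, where
$$U=16\pi^4\sum_{j\ge1}\frac{j^2Q^j}{(1-Q^j)^2}.$$
Dominated convergence gives $l^{1/4}f_l\to G_k(\sigma)$, a continuous function defined by
$$G_k(\sigma)=2\int_0^\infty d\chi\,\chi^2J(\chi),\qquad J(\chi)=\int_{e^{-i\pi/4}\infty}^{e^{i\pi/4}\infty}\frac{dT}{2\pi i}\,T^{2-\eta}\,e^{\chi^4U(T)-\sigma\chi^2T}.\tag{24}$$
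The contour passes to the right of the origin.

To control the relative error we need $G_k>0$. For this we use tree-level unitarity of the ten-dimensional superstring [10]: the on-shell residue of a two-string cut is a sum of squared three-point amplitudes of positive-norm states.

Take $\xi=(\zeta\cdot\mathbf x)^{l+1}$ in ten dimensions, with $\zeta$ a null unit vector. At fixed spatial loop momentum $P$, the coefficient of the channel $(p,q)$ is a polynomial $\mathcal P_{pq}(|\zeta\cdot P|^2)$. On shell $P^2/2=-\min_\nu B$, so $\mathcal P_{pq}(t)\ge0$ for $0\le t\le-\min_\nu B$.

In the loop integral, $t=|\zeta\cdot P|^2$ has density $Te^{-Tt}$. Multiplying $t$ by $c\in[0,1]$ changes $\Omega_D+1/T$ into $\Omega_D+c/T$. Hence
$$T^{-\eta}\Psi^2\left[cF_N+(1-c)F_D\right]^n=\sum_{p,q}T^{1-\eta}\int_0^\infty dt\;e^{-(B+t)T}\,\mathcal P_{pq}(ct).\tag{25}$$
Since $\eta\ge1$, the $T$ integral of each term samples only $t\le-B$, with a nonnegative weight. So it is nonnegative at each $\nu$.

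Now set $c=1-\epsilon$. By convexity, $[cF_N+(1-c)F_D]^n$ obeys the bounds of Section 3.3, and it has the same limit as $K_\epsilon$. It follows that $J(\chi)\ge0$.

Finally, Eq. (9) shows that $U=T^3/12+O(T^2)$ at large $T$. As $\chi\to0$, rescaling $T$ by $\chi^{-4/3}$ gives
$$\chi^{2(7-k)/3}J(\chi)\to\frac{12^{(7-k)/6}}{3\,\Gamma\!\left(\frac{k-1}6\right)}>0 .\tag{26}$$
So $J$ does not vanish identically, and $G_k(\sigma)>0$.

### 4.4 $k=2$

For $k=2$ the first two lines of Eq. (14) are integrable in $s$, uniformly in $\epsilon\in[0,1]$. The contribution of $\nu\le l^{-1/4}$ therefore tends to the limit in Eq. (15) even when $\epsilon_0=0$, and that limit is continuous in $\epsilon_0$. It vanishes for $\epsilon_0>0$ because $g_2=1$, so it vanishes everywhere.

The region $\nu\ge l^{-1/4}$ is asymptotic to $f_l^\parallel$ if $\sigma\to0$, by Section 4.2. If $\sigma$ stays away from zero, both this region and $f_l^\parallel$ are $O(l^{-1/4})$. Hence, uniformly in $\epsilon$,
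$$f_l(\epsilon)\sim W_D+f_l^\parallel(\epsilon)\qquad(k=2).\tag{27}$$

### 4.5 General Polarizations

Collecting the results for $3\le k\le8$, we have shown that
$$f_l(\epsilon)\sim\begin{cases}2(2\pi)^{5-k}\sqrt l\;\Lambda^{-d/2}\;{}_1F_1\!\left(\frac32;2;-4l\epsilon/\Lambda\right),&\epsilon\sqrt l\to0,\\[4pt] l^{-1/4}\,G_k(\epsilon\sqrt l),&\epsilon\sqrt l\asymp1,\\[4pt] W_D\;g_k(\epsilon),&\epsilon\sqrt l\to\infty,\end{cases}\tag{28}$$
with $\Lambda$, $G_k$ and $g_k$ given by Eqs. (20), (24) and (16).

These limits hold along arbitrary sequences, so they are uniform in the following sense. For any prescribed relative accuracy there is an $M$ such that, at large $l$, the three expressions achieve it on $\sigma\le1/M$, $1/M\le\sigma\le M$ and $\sigma\ge M$ respectively. All three expressions are positive, and so is $\mu_\xi$. Eq. (1) therefore gives $W(\xi)$ to the same accuracy for all polarizations at once.

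In order of magnitude, Eq. (28) reads
$$f_l\asymp\begin{cases}\sqrt l\,\Lambda^{-d/2}(1+l\epsilon/\Lambda)^{-3/2},&\sigma\le1,\\ l^{1-k/2}\,\epsilon^{5/2-k},&\sigma\ge1 .\end{cases}\tag{29}$$
We draw three consequences.

**Extreme rates.** For $2\le k\le8$ and uniformly in $\xi$,
$$(1-o(1))\,W_D\le W(\xi)\le(1+o(1))\,W_N .\tag{30}$$
The lower bound follows from $g_k\ge1$ and Eqs. (27) and (29). For the upper bound, note that ${}_1F_1\le1$, and that $\Lambda\sim\ln l$ unless $l\epsilon$ grows like a power of $l$. In that case ${}_1F_1$ is suppressed by a power. Parallel states attain the upper bound. Transverse states, which exist for $k\le7$, attain the lower one.

**Dependence on transverse spin.** For $k\le7$, let $\xi=(\zeta_N\cdot\mathbf x)^{l+1-b}(\zeta_D\cdot\mathbf x)^b$, with null vectors along and normal to the brane. This state has transverse spin $b$. Its measure $\mu_\xi$ is a mixture of beta distributions with parameters $(b'+\frac d2,\;n-b'+\frac k2)$, where $b'\in\{b,b-1,b-2\}$ and $0\le b'\le n$.

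If $b$ stays bounded, so does $l\epsilon$ in probability, and $W\sim W_N$. If $b\to\infty$, then $l\epsilon/b\to1$ in probability, with bounded moments of any fixed positive or negative order. By Eqs. (27) and (29), $f_l$ changes by at most a fixed power of this ratio. In both cases
$$W\sim f_l\!\left(\frac b{l+1}\right).\tag{31}$$
For $3\le k\le7$ the rate passes through three ranges.

| Transverse spin | Order of the rate |
|---|---|
| $b\lesssim\ln l$ | $\sqrt l\,(\ln l)^{(k-9)/2}$ |
| $\ln l\lesssim b\lesssim\sqrt l$ | $\sqrt l\;b^{-3/2}\,[\ln(2+l/b^2)]^{(k-6)/2}$ |
| $b\gtrsim\sqrt l$ | $l^{(k-3)/2}\,b^{5/2-k}$ |

**Unpolarized strings.** Averaged over an orthonormal basis of polarizations, the density on $S^8$ is rotationally invariant. The averaged measure is then proportional to $\epsilon^{d/2-1}(1-\epsilon)^{k/2-1}d\epsilon$ at every level. Integrating Eqs. (27) and (29) against it gives the order of the mean rate $\overline W$.

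| $k$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $\overline W$ | $1$ | $l^{-1/2}$ | $l^{-1}$ | $l^{-5/4}$ | $l^{-1}\ln l$ | $l^{-1/2}$ | $1$ |

For $k\le4$ the mean comes from $\epsilon$ of order one. For instance, $\overline W\sim\frac{35}8W_D$ on the 4-brane. For $k\ge6$ it comes from nearly parallel directions. On the 5-brane it comes from the crossover, and
$$\overline W\sim\frac{35}4\,l^{-5/4}\int_0^\infty d\sigma\,\sigma\,G_5(\sigma).$$

## 5 Conclusion and Discussion

We have found the large-level splitting rate for every NS polarization on the leading Regge trajectory. The two rates of [1] are the ends of the range, and the parallel one is fragile. Adding only of order $\ln l$ transverse quanta, out of $l$ in all, lowers it by a finite factor.

The formulas have a natural interpretation, which played no part in their derivation. The exponent in Eq. (22) compares the displacement of the string from the brane, of order $\sqrt{l\epsilon}\,\sin\pi\nu$, with a quantum spread of order $\sqrt\Lambda$. The string breaks where the displacement is the smaller of the two. The factor $\Lambda^{d/2}$ takes the place of the transverse volume of [5], much as in the cosmic string estimates of [11].

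As $\epsilon$ grows, the breakable region retreats toward the endpoints. Beyond $\epsilon\asymp l^{-1/2}$ the decay is mainly massless radiation from the endpoints, described by $g_k$. This last regime is the open string counterpart of the classical radiation studied in [6, 9].

Our $W(\xi)$ is the planar golden-rule rate, that is, the expectation value of the decay matrix in the state $\xi$. We have not treated mixing with other trajectories at the same level, the nonplanar term for Chan-Paton singlets, closed string emission, or $k\le1$. Closed string emission is the most important of these for thermalization. The unpolarized splitting rate does not grow with $l$ on any brane considered here, so a comparison with emission into the bulk is needed to decide whether these excitations equilibrate before they leave the brane.
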